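# Lines, Joints, and Incidences in Three Dimensions: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Elekes, Kaplan and Sharir on incidences between $n$ lines and $m$ points in $\mathbb{R}^3$. Specifically, if every point lies on three or more of the lines, and every plane contains at most $bn$ of the points, where $b\ge 1$, then (i) there are at most $19\,b^{1/3}m^{1/3}n$ incidences, and (ii) $m\le 16\,b^{1/2}n^{3/2}$. The tight bounds for joints are special cases. The proof consists of one computation with univariate polynomials and one induction, and its only external ingredient is the planar Szemerédi–Trotter theorem. The same argument also proves Bourgain's conjecture on lines in 3-space.

## 1 Background

Let $I(P,L)$ denote the number of incidences between a set $P$ of $m$ points and a set $L$ of $n$ lines. In the plane, the Szemerédi–Trotter theorem [18], with the constant of Pach, Radoičić, Tardos and Tóth [10], states that
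$$I(P,L)\le \tfrac52\, m^{2/3}n^{2/3}+m+n. \tag{1}$$
A generic projection shows that (1) also holds in $\mathbb{R}^3$.

A *joint* of a set of lines in $\mathbb{R}^3$ is a point where three non-coplanar lines of the set meet. Guth and Katz [5] proved that $n$ lines have $O(n^{3/2})$ joints. Elekes, Kaplan and Sharir [1] then showed that $I(P,L)=O(m^{1/3}n)$ whenever every point lies on at least three lines and every plane contains $O(n)$ points. Their proof counts the critical lines and the flat lines of a surface, using Bézout's theorem, the second fundamental form, and the fact that a surface which is flat everywhere is a plane. It needs random sampling to keep the degree of the surface small, and two inductions, one for the number of points and one for the incidences.

Several later works treat related bounds, assuming that each plane contains few lines. Guth's streamlined account [3] of the bound on the number of points still rests on flat lines, degree reduction and Bézout's theorem. The stronger bounds of Guth and Katz [6] add polynomial partitioning. Guth [4] and Sharir and Solomon [15] avoid critical and flat lines, but lose an unbounded factor when $m$ is near $n^{3/2}$. Kollár [8] uses ruled surfaces and the arithmetic genus, and the recent estimates of Pham, Shen, Tran and Xue [11] over general fields build on his results.

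In this paper we prove the theorem of [1] in full, with none of these tools. We never count the special lines of a surface, and we examine only one line. This yields the following alternative for a polynomial of smallest degree $d$ vanishing on $P$:

(i) some point lies on at most two lines, or

(ii) some line contains at most $2d$ points, or

(iii) the polynomial has a linear factor.

We delete the point, the line, or the plane, and apply induction. The whole argument is contained in Propositions 4 and 7.

Several ideas come from earlier work. The closest is that of Sharir and Solomon, who deduced from the second fundamental form that the tangent space is constant along a flat line [16, Lemma 2.15]. They used this in [17] to group flat points and lines into planes, handling singular points in a separate stage. Our substitute for the second fundamental form is a Wronskian. It records the ramification of the map that sends a point of a line to its tangent plane, a classical device for studying lines on surfaces (see Segre [14] and Rams and Schütt [13]). The use of minimal degree to find a point with nonzero gradient is from Kaplan, Sharir and Shustin [7] and Quilodrán [12]. Deleting sparse lines, and combining (1) with Hölder's inequality over planes, both appear in [1]. Our contribution is Proposition 4, which extracts a linear factor from a single line, and the one induction that it makes possible.

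## 2 Tools from algebra

We start with three standard facts. Throughout, we use that a polynomial of degree at most $d$ with more than $d$ zeros on a line is zero on the whole line.

**Proposition 1** *A bivariate polynomial that vanishes on $k$ distinct lines is divisible by the product of their equations. In particular, it is the zero polynomial if its degree is less than $k$.*

**Proof.** Taking the equation of the first line as a coordinate shows that it divides the polynomial. The quotient has infinitely many zeros on each of the other lines, so it vanishes on them, and we repeat. □

A zero $a$ of a trivariate polynomial $p$ is *regular* if $\nabla p(a)\ne0$. The *tangent plane* at $a$ is then $\{v \mid \nabla p(a)\cdot(v-a)=0\}$.

**Proposition 2** *If $p$ vanishes on a line through a regular point $a$, then the line lies in the tangent plane at $a$.*

**Proof.** Differentiate $p$ along the line. □

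**Proposition 3** *For any $m$ points in $\mathbb{R}^3$, some nonzero polynomial of degree at most $(6m)^{1/3}$ vanishes at all of them.*

**Proof.** Put $d=\lfloor(6m)^{1/3}\rfloor$. A polynomial of degree at most $d$ has $\binom{d+3}{3}>(d+1)^3/6>m$ coefficients, and the points impose only $m$ homogeneous linear conditions on them. □

**Finding a linear factor.** The next proposition is the key step.

**Proposition 4** *Let $P$ be a nonempty finite set of points and $L$ a set of lines in $\mathbb{R}^3$. Let $p$ be a nonzero polynomial of smallest possible degree $d$ that vanishes on $P$. Suppose that every point of $P$ lies on at least three lines of $L$, and that every line of $L$ contains more than $2d$ points of $P$. Then $p$ is divisible by the equation of a plane that meets $P$.*

**Proof.** Clearly $d\ge1$, and $p$ vanishes on every line of $L$. One of the first partial derivatives of $p$ is a nonzero polynomial of smaller degree, so it does not vanish on all of $P$. Hence some point $o\in P$ is regular.

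Fix a line $\ell\in L$ through $o$. By Proposition 2, we can choose affine coordinates in which $o$ is the origin, $\ell$ is the $x$-axis, and the tangent plane at $o$ is $z=0$. Then
$$p(x,y,z)=yA(x)+zB(x)+(\text{terms of degree at least two in } y,z),$$
where $A$ and $B$ have degree less than $d$. We have $\nabla p(t,0,0)=(0,A(t),B(t))$, so $A(0)=0$ and $B(0)\ne0$. Put
$$W=A'B-AB'.$$

We claim that $W(t)=0$ whenever the point $a=(t,0,0)$ belongs to $P$. This is obvious if $A(t)=B(t)=0$. Otherwise $a$ is regular, and its tangent plane contains $\ell$ and two more lines of $L$ through $a$. Parametrize this plane as $(x,\alpha u,\beta u)$, with $(\alpha,\beta)\ne(0,0)$. In the coordinates $(x,u)$, the three lines are $u=0$, $x-t=c_1u$ and $x-t=c_2u$, for some $c_1\neq c_2$. By Proposition 1,
$$p(x,\alpha u,\beta u)=u\,(x-t-c_1u)(x-t-c_2u)\,h(x,u)$$
for some polynomial $h$, possibly zero. Comparing the coefficients of $u$ gives
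$$\alpha A(x)+\beta B(x)=(x-t)^2h(x,0).$$
Thus $\alpha A(t)+\beta B(t)=0$ and $\alpha A'(t)+\beta B'(t)=0$. Since $(\alpha,\beta)\neq(0,0)$, the determinant of this system is zero, which proves the claim.

So $W$ has more than $2d$ roots. Its degree is less than $2d$, hence $W\equiv0$. Since $(A/B)'=W/B^2$, the rational function $A/B$ is constant, and its value at $0$ shows that $A\equiv0$.

Now $B$ has fewer than $d$ roots, so more than $d$ points $(t,0,0)$ of $P$ have $B(t)\ne0$. The tangent plane at each of them is $z=0$. Through each of them choose a line of $L$ other than $\ell$. These lines lie in the plane $z=0$, and they are distinct because they meet $\ell$ at distinct points. By Proposition 1, $p(x,y,0)\equiv0$. That is, $z$ divides $p$, and the plane $z=0$ contains $o$. □

## 3 Incidences between lines and points in $\mathbb{R}^3$

We now prove the main results of [1], with explicit constants. The first concerns joints.

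**Theorem 5** *If $J$ consists of $m$ joints of a set $L$ of $n$ lines in $\mathbb{R}^3$, then $m\le16n^{3/2}$ and*
$$I(J,L)\le\min\left\{19\,m^{1/3}n,\ \tfrac52m^{2/3}n^{2/3}+m+n\right\}.$$
*The incidence bound is best possible up to a constant factor.*

It is a special case of the following theorem, which contains both Theorem 9 and Theorem 11 of [1].

**Theorem 6** *Let $b\ge1$, and consider a set $P$ of $m$ points and a set $L$ of at most $n$ lines in $\mathbb{R}^3$. Assume that (i) every plane contains at most $bn$ points of $P$, and (ii) every point of $P$ lies on at least three lines of $L$. Then $m\le16\,b^{1/2}n^{3/2}$ and*
$$I(P,L)\le\min\left\{19\,b^{1/3}m^{1/3}n,\ \tfrac52m^{2/3}n^{2/3}+m+n\right\}.$$
*For constant $b$, the incidence bound is best possible up to a constant factor.*

**Discussion.** (a) The second expression in each minimum is (1), which we quote, as does [1]. Its precise constants are unimportant. Any bound $O(m^{2/3}n^{2/3}+m+n)$ implies (1) with some other constant in place of $\frac52$. Indeed, the first term dominates when $n^{1/2}\le m\le n^2$, and outside this range the trivial bounds $m+\binom n2$ and $n+\binom m2$ suffice.

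(b) In [1] the bound on $m$ has to be proved first, since it is needed for the incidence bound. Here it is a consequence.

**Proof of Theorem 5.** We assume the upper bounds of Theorem 6, which are proved below.

**Upper bound.** Every joint in a plane $\pi$ lies on a line of $L$ not contained in $\pi$, and such a line meets $\pi$ only once. So $\pi$ contains at most $n$ joints, and Theorem 6 applies with $b=1$.

**Lower bound.** As in [1], we stack copies of an extremal planar configuration, for which we take Elekes's grid [2]. Write $[k]=\{1,\dots,k\}$. For positive integers $k,l,h$, let $J=[k]\times[2kl]\times[h]$. Let $L$ consist of all axis-parallel lines that meet $J$, together with the lines
$$y=\alpha x+\beta,\quad z=\gamma,\qquad\text{for }\alpha\in[l],\ \beta\in[kl],\ \gamma\in[h].$$
All $2k^2lh$ points of $J$ are joints. There are at most $2k^2l+4kl^2h$ lines, and at least $k^2l^2h$ incidences.

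- For $n\le m\le n^{3/2}$, take $k=\lfloor m^{1/3}\rfloor$, $l=\lfloor n/m^{2/3}\rfloor$ and $h=\lfloor m/n\rfloor$. This gives at least $m^{1/3}n/32$ incidences.
- For $n^{1/2}\le m\le n$, take $k=\lfloor(m^2/n)^{1/3}\rfloor$, $l=\lfloor(n^2/m)^{1/3}\rfloor$ and $h=1$. This gives at least $m^{2/3}n^{2/3}/16$ incidences.

In both cases there are at most $2m$ points and $6n$ lines. For $m<n^{1/2}$, a single joint with $n$ lines through it gives $n$ incidences. In each range the count matches the upper bound up to a constant factor. To get exactly $m$ joints and $n$ lines, when $m$ is at most a small constant times $n^{3/2}$, scale the parameters down by constant factors, and then pad with a cubic grid and with arbitrary lines.

Since joints satisfy (i) and (ii), these examples also show that Theorem 6 is tight. □

To prove Theorem 6 we establish an inequality that does not assume (ii), and whose hypotheses therefore survive the deletion of points and lines.

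**Proposition 7** *Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\mathbb{R}^3$. Suppose that every plane contains at most $s$ points of $P$, and that some nonzero polynomial of degree at most $d$ vanishes on $P$. Then*
$$I(P,L)\le 2m+2dn+\tfrac52\,(smn^2)^{1/3}. \tag{2}$$

**Proof.** We fix $s$ and use induction on $m+n$, for all $d\ge 0$ at once. There is nothing to prove if $m=0$. Otherwise, since the right-hand side increases with $d$, we may assume that $d\ge1$ is the smallest degree of a nonzero polynomial $p$ vanishing on $P$.

**Deleting a point or a line.** If some point lies on at most two lines, delete it. If some line contains at most $2d$ points, delete it. In either case the right-hand side of (2) drops by at least the number of incidences lost, and we are done by induction.

**Deleting a plane.** If neither deletion is possible, Proposition 4 gives $p=\lambda q$, where $\lambda=0$ is a plane $\pi$ that meets $P$. Let $P_0$ and $L_0$ consist of the points and lines contained in $\pi$, and let $P_1$ and $L_1$ consist of the others. Put $m_i=|P_i|$ and $n_i=|L_i|$. There are no incidences between $P_1$ and $L_0$, and
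$$
\begin{aligned}
I(P_0,L_0)&\le m_0+n_0+\tfrac52(sm_0n_0^2)^{1/3},\\
I(P_0,L_1)&\le n_1,\\
I(P_1,L_1)&\le 2m_1+2(d-1)n_1+\tfrac52(sm_1n_1^2)^{1/3}.
\end{aligned}
$$
The first bound is (1) together with $m_0\le s$. The second holds because a line of $L_1$ meets $\pi$ at most once. The third is the induction hypothesis, since $m_1<m$ and the polynomial $q$, of degree $d-1$, vanishes on $P_1$.

By Hölder's inequality, $(m_0n_0^2)^{1/3}+(m_1n_1^2)^{1/3}\le(mn^2)^{1/3}$. Adding the three bounds therefore gives (2). □

**Proof of Theorem 6.** By Proposition 3, we may apply (2) with $d\le(6m)^{1/3}$ and $s=bn$. By (ii), $3m\le I(P,L)$. Hence
$$I(P,L)\le\tfrac23\,I(P,L)+\left(2\cdot6^{1/3}+\tfrac52b^{1/3}\right)m^{1/3}n,$$
and so $I(P,L)\le19\,b^{1/3}m^{1/3}n$. Using $3m\le I(P,L)$ once more, we get $m\le(19/3)^{3/2}b^{1/2}n^{3/2}\le16\,b^{1/2}n^{3/2}$. The other incidence bound is (1). □

## 4 Further implications

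The same induction proves Bourgain's conjecture, first settled by Guth and Katz [5].

**Proposition 8** *Fix $\alpha,\beta>0$. Let $L$ be a set of $n$ lines in $\mathbb{R}^3$ with at most $\beta n^{1/2}$ in any plane, and let $P$ be a set of $m$ points with at least $\alpha n^{1/2}$ on each line of $L$. Then $m=\Omega(n^{3/2})$.*

**Proof.** Suppose that every plane contains at most $r$ lines. In the proof of Proposition 7, bound $(m_0n_0)^{2/3}$ by $(rm_0^2n_0)^{1/3}$, and exchange the exponents in Hölder's inequality. With no other change, we obtain
$$I(P,L)\le2m+2dn+\tfrac52(rm^2n)^{1/3}.$$
Take $r=\beta n^{1/2}$ and $d\le(6m)^{1/3}$, and write $m=\xi^3n^{3/2}$. Since $I(P,L)\ge\alpha n^{3/2}$, we get
$$\alpha\le2\xi^3+2\cdot6^{1/3}\xi+\tfrac52\beta^{1/3}\xi^2.$$
So $\xi$ is at least a positive constant that depends only on $\alpha$ and $\beta$. □

**Remarks.**

(1) The coefficient of $m$ in (2) cannot be lowered. Take $n/2$ lines from each ruling of $z=xy$, as in [1], and their $m=n^2/4$ intersection points. Then $I(P,L)=2m$, while $d=2$ and $s\le n$, so the other terms of (2) are $O(n^{5/3})$.

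(2) Apart from (1), our arguments use only that $\mathbb{R}$ has characteristic zero. Lewko [9] has proved the Szemerédi–Trotter bound over every field of characteristic zero, so all the results above hold over such fields, with other absolute constants.

## References

[1] Gy. Elekes, H. Kaplan and M. Sharir, On lines, joints, and incidences in three dimensions, *J. Combin. Theory Ser. A* 118 (2011), 962–977; arXiv:0905.1583.

[2] Gy. Elekes, Sums versus products in number theory, algebra and Erdős geometry, in *Paul Erdős and his Mathematics II*, Bolyai Soc. Math. Stud. 11, 2002, 241–290.

[3] L. Guth, *The Polynomial Method*, notes for MIT course 18.S997, Fall 2012, Lectures 15 and 16.

[4] L. Guth, Distinct distance estimates and low degree polynomial partitioning, *Discrete Comput. Geom.* 53 (2015), 428–444.

[5] L. Guth and N. H. Katz, Algebraic methods in discrete analogs of the Kakeya problem, *Adv. Math.* 225 (2010), 2828–2839.

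[6] L. Guth and N. H. Katz, On the Erdős distinct distances problem in the plane, *Ann. of Math.* 181 (2015), 155–190.

[7] H. Kaplan, M. Sharir and E. Shustin, On lines and joints, *Discrete Comput. Geom.* 44 (2010), 838–843.

[8] J. Kollár, Szemerédi–Trotter-type theorems in dimension 3, *Adv. Math.* 271 (2015), 30–61.

[9] M. Lewko, A Szemerédi–Trotter theorem in arbitrary fields, arXiv:2609.27023.

[10] J. Pach, R. Radoičić, G. Tardos and G. Tóth, Improving the crossing lemma by finding more crossings in sparse graphs, *Discrete Comput. Geom.* 36 (2006), 527–552.

[11] T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, Distance conjectures via incidence theorems (also titled Quadratic distances in even dimensions over prime fields), arXiv:2610.01795.

[12] R. Quilodrán, The joints problem in $\mathbb{R}^n$, *SIAM J. Discrete Math.* 23 (2010), 2211–2213.

[13] S. Rams and M. Schütt, Counting lines on surfaces, especially quintics, arXiv:1803.03548.

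[14] B. Segre, The maximum number of lines lying on a quartic surface, *Quart. J. Math.* 14 (1943), 86–96.

[15] M. Sharir and N. Solomon, Incidences between points and lines in three dimensions, *Proc. 31st Sympos. Comput. Geom.*, 2015; arXiv:1501.02544.

[16] M. Sharir and N. Solomon, Incidences between points and lines in $\mathbb{R}^4$, arXiv:1411.0777.

[17] M. Sharir and N. Solomon, Incidences between points and lines on two- and three-dimensional varieties, arXiv:1609.09026.

[18] E. Szemerédi and W. T. Trotter, Extremal problems in discrete geometry, *Combinatorica* 3 (1983), 381–392.
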